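\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\Rev}{\mathbf{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\stay}{stay}
\DeclareMathOperator{\core}{core}

\begin{document}
\title{Signaling Schemes for Independent Valuations:\\ A Tight Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auctioneer who knows which good she is selling can raise the revenue of a second price auction by disclosing only part of what she knows. Emek, Feldman, Gamzu, Paes Leme and Tennenholtz showed that the best disclosure policy is NP-hard to find when the prior is an explicit list of valuation matrices. They asked what happens when the entries of the matrix are drawn independently. We answer this question. Our algorithms need independence only across goods, allow arbitrary finite distributions, and have multiplicative guarantees. First, we give a $(2+\eps)$-approximation in quasi-polynomial time. The factor improves to $1+\eps$ when the probabilities in the input are at least inverse polynomial. Second, we give a constant-factor approximation in polynomial time. Finally, we show that under the Small-Set Expansion Hypothesis it is NP-hard to achieve any constant factor below $2$, even when all entries are independent.
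\end{abstract}

\section{Introduction}

Fine targeting makes an advertisement worth more, but it leaves fewer advertisers competing for it. A publisher who describes an impression in full may find that only one advertiser wants it, and a second price auction then earns nothing. A publisher who describes nothing has many bidders, all of whom bid low. Deciding which impressions to treat as identical is therefore a basic problem of market design \cite{LM}.

Emek et al.\ \cite{EFGPT} and Miltersen and Sheffet \cite{MS} turned this decision into an optimization problem. One of $m$ goods is drawn at random and is seen only by the auctioneer. She announces a signal according to a scheme fixed in advance, and $n$ bidders then compete in a second price auction. The problem of \emph{revenue maximization by signaling (RMS)} is to find the scheme with the largest expected revenue. If the auctioneer knows the $n\times m$ matrix of valuations, a linear program solves it.

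In practice she has only a prior over this matrix. Emek et al.\ represent the prior by listing every matrix in its support, and prove that RMS is then NP-hard. Such a list is exponentially long for the priors most often used in auction theory, in which valuations are independent. They therefore proposed studying concise priors, and in particular matrices whose entries are drawn independently. This is the problem we study.

A small example shows what an algorithm must discover. Let the good be uniform. Let bidder $i$ care only for good $i$, which she values at $1$ with probability $r$ and at $0$ otherwise, where $1/m\ll r\ll 1$. Full disclosure earns nothing, and no disclosure earns at most $1/m$. If the auctioneer groups the goods into clusters of size about $1/r$ and announces the cluster, then two bidders are interested with constant probability, and she earns $\Theta(r)$. No scheme earns more than $r$. Thus the right size of a cluster depends on the prior. The optimal revenue may also be tiny compared with the valuations, so an additive approximation can be vacuous precisely in the thin markets that motivate the problem.

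\subsection*{Our Results}
Our algorithms assume that valuations are independent \emph{across goods}. The valuations of different bidders for the same good may be correlated arbitrarily, so independent entries are a special case. We need no regularity, symmetry or bound on the valuations. All algorithms are randomized.

Our main result is that the approximation threshold of this problem, for quasi-polynomial time, is exactly $2$. We give a $(2+\eps)$-approximation that runs in quasi-polynomial time for every fixed $\eps>0$ (Theorem~\ref{thm:quasi}). Conversely, under the Small-Set Expansion Hypothesis it is NP-hard to achieve $2-\eps$, even with independent entries (Theorem~\ref{thm:hard}).

The factor $2$ is caused entirely by extremely unlikely valuations. If every probability in the input is at least inverse polynomial, as it is when the distributions are empirical, then our algorithm is a quasi-polynomial time approximation scheme (Theorem~\ref{thm:quasi}). We also show that a constant factor can be achieved in polynomial time on all instances (Theorem~\ref{thm:poly}). That constant is large. Whether polynomial time suffices for $2+\eps$ remains open.

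The proofs split the revenue of a signal into two parts. The \emph{far} part comes from valuations that exceed the optimal revenue by a large polynomial factor. Independence forces this part to be almost concave, so linear programming maximizes it. The \emph{near} part is not concave. We show that it is determined, up to a factor $1\pm\eps$, by a sketch that names polylogarithmically many goods and valuation vectors. Enumerating the sketches maximizes it. The better of the two solutions earns nearly half of the optimum, and our reduction shows that it is hard to collect more by serving both parts at once.

\subsection*{Related Work}
RMS is an instance of Bayesian persuasion \cite{KG}. Its deterministic version with known valuations goes back to Ghosh et al.\ \cite{GNS}. The closest algorithmic result is due to Cheng et al.\ \cite{CCDEHT}, who give an \emph{additive} polynomial time approximation scheme for Bayesian RMS. Its error is $\eps$ times the largest valuation, which gives no guarantee in the example above when $r<\eps$. Badanidiyuru et al.\ \cite{BBX} obtain a constant factor, under distributional assumptions, in a different concise model. There the state is a vector of binary targeting features and the bidders have identically distributed types. Other work restricts the signals \cite{DIR}, sells several slots \cite{BCMRG}, or lets the seller inform each bidder about her own value \cite{BHMSW,CLW}. To our knowledge, no constant-factor algorithm and no hardness of approximation were known for RMS with independent entries.

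Mehta et al.\ \cite{MNPR} study the choice of $k$ independent random variables that maximizes their expected second largest value. They rule out every constant factor under the Exponential Time Hypothesis. Our reduction uses their device of giving each edge of a graph its own scale of values. Our algorithms show that the fractional choices available to a signaling scheme lead to a very different answer.

We borrow several other ideas. Bhaskar et al.\ \cite{BCKS} use duality to relate signaling to the search for one good posterior, and our version uses the multiplicative weights method of Garg and K\"onemann \cite{GK}. Separating typical from rare valuations, and bounding the variance of the typical ones, follows the core--tail method \cite{LY,BILW}. Enumerating small samples is the method of \cite{AKK,LMM,CCDEHT}. We make its error multiplicative by bounding sensitivities in the sense of Langberg and Schulman \cite{LS}, and we combine it with Poisson approximation, as used in stochastic optimization by Li and Yuan \cite{LiYuan}.

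\section{The Model}

\subsection*{Auctions with Independent Goods}
There are $n\ge2$ bidders and $m\ge2$ goods. The good for sale is drawn from a known distribution $p$ and is observed only by the auctioneer. Independently, a valuation matrix $V\in\R_{\ge0}^{n\times m}$ is drawn, and bidder $i$ observes its $i$th row.

We say that $V$ has \emph{independent goods} if its entries are partitioned into mutually independent \emph{blocks}, each contained in a single column. The input lists the outcomes of each block and their probabilities, as rational numbers in binary. The blocks may be whole columns. If they are single entries, we say that $V$ has \emph{independent entries}. We write $|I|$ for the length of the input and $1/\rho$ for the smallest positive probability in these lists.

\subsection*{Signaling Schemes}
A \emph{signal} is a vector $x\in\R_{\ge0}^m$, and a \emph{signaling scheme} is a finite family of signals $x^\sigma$ that sum to the all-ones vector $\one$. When the good is $j$, the auctioneer announces $\sigma$ with probability $x^\sigma_j$.

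Let $\Phi(b)$ denote the second largest coordinate of a vector $b\in\R_{\ge 0}^n$. We use repeatedly that $\Phi$ is monotone and positively homogeneous, and that $\Phi(b+t\one)=\Phi(b)+t$. For a random matrix $W$ with columns $W_j$, let
\[
f_W(x)=\E\,\Phi(Wx).
\]
Bidding the conditional expected valuation is a dominant strategy, and the revenue of a scheme is $\sum_\sigma f_\Psi(x^\sigma)$, where $\Psi_{ij}=p(j)V_{ij}$ \cite{EFGPT}. We write $\Rev^*$ for the largest revenue of any scheme. An $\alpha$-approximation algorithm outputs, with high probability, a scheme with revenue at least $\Rev^*/\alpha$.

\subsection*{Optimization Problems}
Let $\Delta=\{x\ge0:\|x\|_1\le1\}$. The \emph{best signal problem} asks for a maximizer of $f_W$ over $\Delta$. We denote the maximum by $\OPT(W)$.

Throughout, $\eps$ is smaller than a suitable absolute constant and $1/\eps$ is an integer. The \emph{levels} are the positive multiples of $\eps/m$ up to $1$. The \emph{grid} $\Delta_\eps$ consists of the points of $\Delta$ whose coordinates are levels. Every $x\in\Delta$ can be rounded to a grid point $x'\ge(1-\eps)x$, which loses at most a factor $1-\eps$ in any monotone homogeneous objective. All signals that we compute for the best signal problem are rounded in this way.

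It suffices to solve the best signal problem. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:mw}
Suppose that we can $\alpha$-approximate the best signal problem on every matrix obtained from $\Psi$ by scaling its columns. Then $O(m\eps^{-2}\log m)$ such calls give an $\alpha/(1-2\eps)$-approximation for RMS.
\end{lemma}

Scaling columns preserves independence and does not change $\rho$. So from now until Section~\ref{sec:hard} we fix a matrix $W$ with independent goods, and write $f=f_W$ and $\OPT=\OPT(W)$.

Let $M$ be the second largest of the $n$ row maxima of $W$. Then $\Phi(Wx)\le M$ for all $x\in\Delta$, and $\Phi(W\one/m)\ge M/m$. If $\E M=0$, every signal is optimal. Otherwise we scale $W$ so that
\begin{equation}\label{eq:norm}
\E M=m,\qquad\text{and hence}\qquad 1\le\OPT\le m .
\end{equation}

\begin{lemma}\label{lem:est}
The laws of $M$, of each $\Phi(W_j)$, and of the position and value of the top entry of each column can be computed in polynomial time. Moreover, let $h$ be any function with $0\le h(W,x)\le n^2M$ for $x\in\Delta_\eps$. In time $\poly(|I|,1/\eps)$ we can sample matrices $W^t$ with weights $w_t\ge0$ such that, with high probability,
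\[
\Big|\sum_t w_t\,h(W^t,x)-\E\, h(W,x)\Big|\le\eps\qquad\text{for all }x\in\Delta_\eps .
\]
\end{lemma}

Here and below, ties for the top entry of a vector are broken by index. Taking $h=\Phi(Wx)$ lets us select the best of any list of grid points, up to an error of $2\eps\le 2\eps\,\OPT$. Our algorithms therefore only need to produce a list that contains a good signal.

\section{Near and Far Revenue}\label{sec:split}

Fix $T_0\ge(nm/\eps)^3$ and a threshold $T\ge T_0$, and put $U=Tm/\eps$. The matrix $W^{\near}$ has entries $\min(W_{ij},U)$. The matrix $W^{\far}$ keeps the top entry of each column if that entry exceeds $T$, and is zero elsewhere. Let $f_{\near}$ and $f_{\far}$ be the corresponding revenue functions. Both are at most $f$. We also need the linear functions
\[
\ell_t(x)=\sum_j x_j\,\E\big[\Phi(W_j)\,\ind{\Phi(W_j)>t}\big].
\]
Writing $e_j$ for the $j$th unit vector, we have $\ell_t(x)\le\max_jf(e_j)\le\OPT$ on $\Delta$.

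\begin{lemma}\label{lem:split}
Every $x\in\Delta_\eps$ satisfies
\[
f_{\near}(x)+(1-\eps)\,\ell_{T_0T}(x)-\eps\;\le\; f(x)\;\le\; f_{\near}(x)+\ell_T(x)+f_{\far}(x).
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_j$ be the event $\Phi(W_j)>T_0T$, and let $\mathcal E$ be the union of these events. Since $\Phi(W_j)\le M$, we have $\Prob(\mathcal E)\le m/(T_0T)\le\eps$. The revenue collected outside $\mathcal E$ is at least $f_{\near}(x)-U\,\Prob(\mathcal E)\ge f_{\near}(x)-\eps$. When $\mathcal E_j$ is the only one of the events to occur, the revenue is at least $x_j\Phi(W_j)$. By independence, the revenue collected inside $\mathcal E$ is thus at least $(1-\eps)\ell_{T_0T}(x)$. This proves the lower bound.

For the upper bound, write $\Phi(Wx)=\min(\Phi(Wx),T)+(\Phi(Wx)-T)^+$. If an entry of row $i$ is truncated in $W^{\near}$, then $(W^{\near}x)_i\ge U\eps/m=T$. So the first term is at most $\Phi(W^{\near}x)$. An entry of column $j$ that is dropped from $W^{\far}$ is at most $T$ or at most $\Phi(W_j)$. Hence
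\[
Wx\le W^{\far}x+\Big(T+\sum_jx_j\Phi(W_j)\ind{\Phi(W_j)>T}\Big)\one ,
\]
which bounds the second term.
\end{proof}

The far revenue is almost concave, because it is rare for three bidders to contribute to it together.

\begin{lemma}\label{lem:far}
In time $\poly(|I|,1/\eps)$ we can find $x\in\Delta_\eps$ with $f_{\far}(x)\ge\OPT(W^{\far})-O(\eps)\OPT$.
\end{lemma}
\begin{proof}
Let $B=W^{\far}x$ and $c(x)=\E\sum_{i<i'}\min(B_i,B_{i'})$. We first show that
\begin{equation}\label{eq:concave}
(1-2\eps)\,c(x)\le f_{\far}(x)\le c(x).
\end{equation}
Let $\pi_{ij}=\Prob(W^{\far}_{ij}>0)$. Call the position $(i,j)$ \emph{common} if $\pi_{ij}>\eps/(nm)$, and \emph{rare} otherwise. If $i\ne i'$ and $j\ne j'$, then
\[
\pi_{ij}\pi_{i'j'}\le\Prob(M>T)\le m/T_0\le(\eps/nm)^2 .
\]
So any two common positions share a row or a column. Each column of $W^{\far}$ has at most one nonzero entry. Hence, in every outcome, at most one bidder has a nonzero entry in a common position.

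For $\theta\ge0$, let $k_\theta$ be the number of bidders with $B_i>\theta$. Among any three such bidders, one has a nonzero entry in a rare position $(i,j)$. The other two then exceed $\theta$ without using column $j$, and this event is independent of column $j$. The probabilities of the rare positions sum to at most $\eps$, so $\E\binom{k_\theta}3\le\eps\,\E\binom{k_\theta}2$. Every integer $k\ge0$ satisfies $\binom k2-2\binom k3\le\ind{k\ge2}\le\binom k2$. Taking expectations and integrating over $\theta$ gives \eqref{eq:concave}.

Now apply Lemma~\ref{lem:est} to $h=\sum_{i<i'}\min(B_i,B_{i'})\le n^2M$. The estimate is a nonnegative combination of minima of linear functions, so a linear program maximizes it over $\Delta$. The estimate is also monotone and homogeneous. Rounding its maximizer to the grid therefore gives a point that maximizes $c$ up to $O(\eps)\OPT$, and \eqref{eq:concave} completes the proof.
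\end{proof}

\section{Approximate Signaling Schemes --- Quasi-Polynomial Time}\label{sec:quasi}

In this section we maximize the near revenue, together with the linear term $\ell=\ell_{T_0T}$.

\begin{proposition}\label{prop:near}
In time $\exp(\poly(\log(nmU)/\eps))\cdot\poly(|I|)$ we can list grid points such that, with high probability, one of them maximizes $f_{\near}+\ell$ over $\Delta$ up to an error of $O(\eps)\OPT$.
\end{proposition}

We begin by simplifying $W^{\near}$. Replace all entries smaller than $\eps$ by zero, which changes the revenue on $\Delta$ by at most $\eps$. Then replace the law of each column by the uniform distribution on $s$ independent samples from it.

For a fixed $x\in\Delta$, the revenue after sampling is an unbiased estimate of the revenue before. Changing one of the $ms$ samples changes it by at most $U/s$. By McDiarmid's inequality and a union bound over the at most $(m/\eps)^m$ grid points, some $s=\poly(m,U,1/\eps)$ makes all errors on the grid at most $\eps$.

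Call the resulting matrix $\hat W$ and its revenue function $\hat f$. Then $|\hat f-f_{\near}|\le2\eps$ on the grid. By rounding and homogeneity,
\begin{equation}\label{eq:global}
\hat f(x)\le2\,\OPT\,\|x\|_1\qquad\text{for all }x\ge0 .
\end{equation}
Let $x^*$ be a grid point that maximizes $\hat f+\ell$. It suffices to compete with $x^*$. Put $N=\max\{n,m,s,U,1/\eps\}$ and $L=\lceil\log_2N\rceil$.

\subsection*{Atoms and Classes}
An \emph{atom} is a nonzero vector of the form $aw$, where $a$ is a level and $w$ is a possible value of a column of $\hat W$. There are at most $N^4$ atoms, and their nonzero entries lie in $[\eps^2/m,U]$. The \emph{owner} of an atom is the position of its top entry.

Round the largest and second largest entries of an atom down to powers of two, $t_1$ and $t_2$, where zero is rounded to zero. Atoms with the same pair $(t_1,t_2)$ form a \emph{cell}. There are $O(L^2)$ cells.

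We refine the cells into \emph{classes}. In each cell we select some bidders. The atoms of the cell owned by one selected bidder form a \emph{private} class, and the remaining atoms form the \emph{diffuse} class of the cell. We will select $O(L)$ bidders per cell, so the number of classes is at most some $\kappa=O(L^3)$. For a large absolute integer constant $c_0$, put
\[
\delta=\eps/\kappa,\qquad\Lambda=c_0L/\delta^2,\qquad K=2\kappa\Lambda,\qquad\eta=\eps/K^2 .
\]

A \emph{random signal} $\xi$ draws its coordinates independently from distributions on the levels. It is independent of $\hat W$. A grid point is a special case. Let $X_j=\xi_j\hat W_j$, so that $\E\hat f(\xi)=\E\,\Phi(\sum_jX_j)$.

We designate a set $H$ of \emph{heavy} goods, and call the others \emph{light}. Let $\nu_j$ be the law of $X_j$, restricted to atoms, and let $\nu=\sum_{j\notin H}\nu_j$. We call $\nu(C)$ the \emph{mass} of a class $C$. We say that $\xi$ is \emph{balanced} if every class $C$ satisfies two conditions.
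\begin{enumerate}
\item[(B1)] Every light good $j$ has $\nu_j(C)\le\eta\,\nu(C)$.
\item[(B2)] If $C$ is diffuse, its atoms with any one owner have mass at most $\nu(C)/2$.
\end{enumerate}

\begin{lemma}\label{lem:peel}
There are classes, with $O(L)$ selected bidders per cell, and a set $H$ of $O(\kappa L/\eta)$ heavy goods, for which $x^*$ is balanced.
\end{lemma}
\begin{proof}
Start with no selected bidders and no heavy goods. While a condition fails, repair it. If (B1) fails, make the offending good heavy. If (B2) fails, select the offending bidder in that cell.

Once a class exists, its mass never increases. Every positive mass lies in $[1/s,m]$. A repair of (B2) at least halves the mass of a diffuse class, so it happens $O(L)$ times per cell. A repair of (B1) multiplies the mass of some class by less than $1-\eta$, so it happens $O(L/\eta)$ times per class.
\end{proof}

The next lemma is the reason that small samples give multiplicative accuracy. Whatever the other goods contribute, no atom is worth much more than a typical atom of its class.

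\begin{lemma}\label{lem:sens}
If $\xi$ is balanced, then for every nonempty class $C$ and every $b\in\R^n_{\ge0}$,
\[
\nu(C)\max_{v\in C}\Phi(b+v)\le12\int_C\Phi(b+v)\,d\nu(v).
\]
\end{lemma}
\begin{proof}
An atom $v\in C$ with owner $o$ satisfies $t_1e_o\le v\le2t_1e_o+2t_2\one$ and $\Phi(v)\ge t_2$. Hence
\begin{equation}\label{eq:sandwich}
\max\{t_2,\Phi(b+t_1e_o)\}\le\Phi(b+v)\le2\Phi(b+t_1e_o)+2t_2 .
\end{equation}
If $C$ is private, then $o$ is fixed, and all values $\Phi(b+v)$ are within a factor $4$ of each other.

Suppose that $C$ is diffuse. Let $b_h$ be the top entry of $b$, and put $z=\max\{t_2,\Phi(b),\min(t_1,b_h)\}$. For every $o$ we have $\Phi(b+t_1e_o)\le\min\{\Phi(b)+t_1,\,b_h\}\le2z$. So \eqref{eq:sandwich} gives $\Phi(b+v)\le6z$. If $o\ne h$, then \eqref{eq:sandwich} also gives $\Phi(b+v)\ge z$. By (B2), the atoms with $o\ne h$ carry at least half of the mass.
\end{proof}

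Fix the classes and heavy goods of Lemma~\ref{lem:peel}, and let $\lambda_C$ be the mass of $C$ under $x^*$. A class of large mass can have large entries in at most one coordinate, since otherwise a sparser signal would violate \eqref{eq:global}.

\begin{lemma}\label{lem:mass}
Every class satisfies $\lambda_Ct_2\le2\,\OPT$. Every diffuse class with $\lambda_C\ge1$ satisfies $\lambda_Ct_1\le64\,\OPT$.
\end{lemma}
\begin{proof}
By \eqref{eq:global}, $\lambda_Ct_2\le\sum_j\hat f(x^*_je_j)\le2\,\OPT$.

For the second claim, keep each light coordinate of $x^*$ independently with probability $1/\lambda_C$, and set all other coordinates to zero. By \eqref{eq:global}, the expected revenue of this signal is at most $2\,\OPT/\lambda_C$.

Light good $j$ now yields an atom of $C$ with probability $\pi_j\le\eta\le1/4$, and $\sum_j\pi_j=1$. Consider the unordered pairs of such outcomes that come from different goods and have different owners. By (B1) and (B2), the products of their probabilities sum to at least $(1-\eta-1/2)/2\ge1/8$. Given such a pair, no other good yields an atom of $C$ with probability at least $\prod_j(1-\pi_j)\ge1/4$. So with probability at least $1/32$, two bidders bid at least $t_1$. Thus $t_1/32\le2\,\OPT/\lambda_C$.
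\end{proof}

\subsection*{Sketches and a Linear Program}
A \emph{sketch} specifies the classes, the set $H$, a level $a_j$ for each $j\in H$, and a mass $\lambda_C\in\{0,1/s,\dots,m\}$ for each class. For each class of positive mass it also specifies a list of $r$ atoms of that class, where $r$ is chosen below. Let $\tilde\nu$ be the measure that puts weight $\lambda_C/r$ on each item of the list of $C$.

A class is \emph{frequent} if $\lambda_C\ge\Lambda$, and \emph{infrequent} otherwise. Put
\[
\tilde b=\sum_{C\text{ frequent}}\int_Cv\,d\tilde\nu(v).
\]
A \emph{background} is a vector of the form
\[
\tilde b+\sum_{j\in H}a_jw_j+v_1+\dots+v_k ,
\]
where each $w_j$ is a possible value of $\hat W_j$, the vectors $v_1,\dots,v_k$ are atoms, and $0\le k<K$. There are $N^{O(|H|+K)}$ backgrounds.

Finally, let $\beta_{C,i}=2t_1$ if $C$ is diffuse or is the private class of bidder $i$, and let $\beta_{C,i}=2t_2$ otherwise. Then $v_i\le\beta_{C,i}$ for all $v\in C$.

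For each sketch we solve the following program, denoted \textbf{LP}. Its variables are the probabilities $\Prob(\xi_j=a)$ of a random signal. It maximizes $\E\,\ell(\xi)$ subject to these constraints.
\begin{enumerate}
\item[(L1)] $\E\|\xi\|_1\le1$, and $\xi_j=a_j$ for every $j\in H$.
\item[(L2)] $\nu(C)=\lambda_C$ for every class $C$, and $\xi$ is balanced.
\item[(L3)] For every frequent class $C$ and every bidder $i$,
\[
\Big|\int_Cv_i\,d\nu-\int_Cv_i\,d\tilde\nu\Big|\le\delta\lambda_C\beta_{C,i}.
\]
\item[(L4)] For every infrequent class $C$ and every background $b$,
\[
\int_C\Phi(b+v)\,d\nu=(1\pm\eta)\int_C\Phi(b+v)\,d\tilde\nu .
\]
\end{enumerate}
Here $y=(1\pm\eta)z$ means $(1-\eta)z\le y\le(1+\eta)z$. Each $\nu_j$ is linear in the variables, so this is a linear program.

\begin{lemma}\label{lem:feasible}
For some $r=\poly(L/\eps)$, which can be fixed in advance, there is a sketch for which $x^*$ is feasible.
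\end{lemma}
\begin{proof}
Take the classes and heavy goods of Lemma~\ref{lem:peel}, and the levels and masses of $x^*$. Then (L1) and (L2) hold. Draw the list of each class $C$ of positive mass independently from the restriction of $\nu/\lambda_C$ to $C$.

By Hoeffding's inequality, each constraint (L3) fails with probability at most $2e^{-2\delta^2r}$. Now condition on the lists of the frequent classes, which fixes the backgrounds. By Lemma~\ref{lem:sens}, each sampled value $\Phi(b+v)$ is at most $12$ times its expectation. By the Chernoff bound, the sample mean is within a factor $1\pm\eta/2$ of this expectation, except with probability $2e^{-\eta^2r/144}$. A union bound shows that $r=O((|H|+K)L/\eta^2)$ suffices.
\end{proof}

\begin{lemma}\label{lem:compare}
Fix the sketch of Lemma~\ref{lem:feasible}. There is a number $\Xi$ such that every feasible $\xi$ satisfies
\[
\E\hat f(\xi)=(1\pm O(\eps))\,\Xi\pm O(\eps)\OPT .
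\]
\end{lemma}
\begin{proof}
Write $\sum_jX_j=Y+S+J$. The vector $Y$ is the contribution of the heavy goods. The vectors $S$ and $J$ are the contributions of the light goods whose atoms fall in frequent and infrequent classes, respectively. We call the atoms that contribute to $J$ \emph{jumps}. The law of $Y$ is fixed by the sketch, and $Y$ is independent of $(S,J)$. The coordinates of $Y+S+J$ and of $Y+\tilde b+J$ are at most $2mU\le N^3$. So events of probability $N^{-5}$ can be ignored at a cost of $O(\eps)$.

\emph{Frequent classes.} The contribution of a frequent class $C$ to $S_i$ is a sum of independent variables in $[0,\beta_{C,i}]$, with mean at most $\lambda_C\beta_{C,i}$. By the Chernoff bound, it is within $\delta\lambda_C\beta_{C,i}$ of its mean, except with probability $2e^{-\delta^2\Lambda/3}$. For large $c_0$ these failures are negligible in total.

If $C$ is the private class of bidder $i$, then $\lambda_C\beta_{C,i}\le2\int_Cv_i\,d\tilde\nu$. In all other cases, Lemma~\ref{lem:mass} gives $\lambda_C\beta_{C,i}\le128\,\OPT$. Using (L3), we get for all $i$
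\[
|S_i-\tilde b_i|\le2\delta\sum_{C\text{ frequent}}\lambda_C\beta_{C,i}\le4\eps\,\tilde b_i+256\eps\,\OPT .
\]
This holds outcome by outcome, so the dependence between $S$ and $J$ does not matter. It follows that
\[
\E\hat f(\xi)=(1\pm4\eps)\,\E\,\Phi(Y+\tilde b+J)\pm O(\eps)\OPT .
\]

\emph{Infrequent classes.} From now on, restrict $\nu_j$, $\nu$ and $\tilde\nu$ to the infrequent classes. Their total mass $\Lambda_0$ is fixed by the sketch, and $\Lambda_0\le K/2$. By the Chernoff bound, there are more than $K$ jumps with probability at most $e^{-K/6}$, which is negligible.

Condition on $Y$ and put $b=Y+\tilde b$. Let $\pi_j$ be the probability that light good $j$ yields a jump. The outcomes with at most $K$ jumps contribute exactly
\begin{equation}\label{eq:expand}
\sum_{k=0}^K\frac1{k!}\sum_{\substack{j_1,\dots,j_k\\ \text{distinct}}}\ \prod_{j\notin\{j_1,\dots,j_k\}}(1-\pi_j)\int\Phi(b+v_1+\dots+v_k)\,d\nu_{j_1}\cdots d\nu_{j_k}
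\end{equation}
to $\E\,\Phi(b+J)$, where all indices range over light goods. We make three changes to this sum.

First, (B1) gives $\pi_j\le\eta\Lambda_0\le\eps/K$, and $\sum_j\pi_j=\Lambda_0$. So each product in \eqref{eq:expand} equals $(1\pm O(\eps))e^{-\Lambda_0}$.

Second, we drop the requirement that the goods be distinct. The inner sum, without the products, then becomes $I_k=\int\Phi(b+v_1+\dots+v_k)\,d\nu^{\otimes k}$. For every light $j$ and every $b'\ge0$, (B1) and Lemma~\ref{lem:sens} give
\[
\int\Phi(b'+v)\,d\nu_j\le\sum_{C\text{ infrequent}}\eta\lambda_C\max_{v\in C}\Phi(b'+v)\le12\eta\int\Phi(b'+v)\,d\nu .
\]
Apply this to the later of two given positions, with all other goods and atoms held fixed. It shows that the tuples in which these two positions hold the same good contribute at most $12\eta I_k$. So the added terms total at most $12\eta\binom k2I_k\le6\eps I_k$.

Third, we replace $\nu$ by $\tilde\nu$ in one coordinate of $I_k$ at a time. The vector $b$ plus the other $k-1$ atoms is a background. By (L4), each replacement changes the integral by a factor $1\pm\eta$, and all of them together by a factor $1\pm O(\eps)$.

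Hence \eqref{eq:expand} equals $1\pm O(\eps)$ times
\[
e^{-\Lambda_0}\sum_{k=0}^K\frac1{k!}\int\Phi(b+v_1+\dots+v_k)\,d\tilde\nu^{\otimes k}.
\]
Let $\Xi$ be the expectation of this quantity over $Y$. It depends only on the sketch.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
There are $\exp(\poly(L/\eps))$ sketches, and each program has $\exp(\poly(L/\eps))$ constraints. We solve them all. Let $g=\hat f+\ell$, and let $\xi$ be the solution for the sketch of Lemma~\ref{lem:feasible}. Since $x^*$ is feasible, $\E\,\ell(\xi)\ge\ell(x^*)$. Applying Lemma~\ref{lem:compare} to both $\xi$ and $x^*$ gives
\[
\bar g:=\E\, g(\xi)\ge g(x^*)-O(\eps)\OPT .
\]

It remains to extract one signal. If $\bar g\le\eps$, any signal will do. Otherwise, (L1) shows that $g(\xi)-(\bar g-\eps)\|\xi\|_1$ has expectation at least $\eps$. By \eqref{eq:norm} and \eqref{eq:global} it never exceeds $3m^2$. So it is positive with probability at least $\eps/(3m^2)$, and in that case $g(\xi/\|\xi\|_1)\ge\bar g-\eps$. We draw $\poly(m/\eps)$ samples from the solution of every feasible program, normalize them, round them to the grid, and list them.
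\end{proof}

We can now combine the two parts of the revenue.

\begin{theorem}\label{thm:quasi}
For every $\eps>0$, RMS with independent goods admits
\begin{enumerate}
\item[(a)] a $(2+\eps)$-approximation in time $\exp(\poly(\log(nm)/\eps))\cdot\poly(|I|)$;
\item[(b)] a $(1+\eps)$-approximation in time $\exp(\poly(\log(nm\rho)/\eps))\cdot\poly(|I|)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $T_0=(nm/\eps)^3$. For each threshold $T\in\{T_0,T_0^2,\dots,T_0^{1/\eps}\}$, list the signals of Lemma~\ref{lem:far} and Proposition~\ref{prop:near}. Note that $\log U=O(\eps^{-1}\log(nm/\eps))$.

Let $x$ be a grid point with $f(x)\ge(1-\eps)\OPT$. The differences $\ell_T(x)-\ell_{T_0T}(x)$ sum to at most $\OPT$ over the $1/\eps$ thresholds, so one of them is at most $\eps\,\OPT$. For that threshold, the upper bound of Lemma~\ref{lem:split} gives
\[
(1-2\eps)\OPT\le\big(f_{\near}(x)+\ell_{T_0T}(x)\big)+f_{\far}(x).
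\]
For each of the two terms on the right, the list contains a signal whose revenue is at least that term minus $O(\eps)\OPT$. For the first term this uses the lower bound of Lemma~\ref{lem:split}, and for the second it uses $f\ge f_{\far}$. So the best listed signal earns $(1/2-O(\eps))\OPT$. Lemma~\ref{lem:mw} and a rescaling of $\eps$ give (a).

For (b), take $T_0=\rho^2(nm/\eps)^3$. The event $M>T$ is witnessed by the outcomes of at most two blocks. If it were possible, it would have probability at least $\rho^{-2}$, contradicting $\E M=m$. So $f_{\far}$ vanishes, and the best listed signal earns $(1-O(\eps))\OPT$.
\end{proof}

\section{Approximate Signaling Schemes --- Polynomial Time}\label{sec:poly}

We now settle for a constant factor. We divide the market into two independent sides, guess the distribution of the highest bid on one side, and let each side respond to the other.

Let $\eps$ be a small absolute constant and let $T=T_0=(nm/\eps)^3$, so that $U$ is polynomial. Let $X$ be obtained from $W^{\near}$ by keeping only the entry of each column that is on top in $W$. We call the bidder of that entry the \emph{owner} of the good. Every other entry of column $j$ is at most $\Phi(W_j)$, so $f_{\near}(x)\le f_X(x)+\max_jf(e_j)$ on $\Delta$. Lemma~\ref{lem:split} then gives
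\begin{equation}\label{eq:three}
(1-\eps)\OPT\le\OPT(X)+2\max_jf(e_j)+\OPT(W^{\far}).
\end{equation}
We list the signals $e_j$ and the signal of Lemma~\ref{lem:far}. It remains to approximate $\OPT(X)$.

\subsection*{Two Independent Sides}
For $A\subseteq[n]$ and $G\subseteq[m]$, let
\[
Y(x)=\max_{i\in A}\sum_{j\in G}x_jX_{ij},\qquad Y'(x)=\max_{i\notin A}\sum_{j\notin G}x_jX_{ij},
\]
where an empty maximum is zero. For $x,x'\in\Delta$, the variables $Y(x)$ and $Y'(x')$ are independent and lie in $[0,U]$. They are attained by different bidders, so
\begin{equation}\label{eq:combine}
f\big((x+x')/2\big)\ge\tfrac12\,\E\min(Y(x),Y'(x')).
\end{equation}

\begin{lemma}\label{lem:sides}
We can list polynomially many pairs $(A,G)$ such that, for every $x\in\Delta$, one of them has $\E\min(Y(x),Y'(x))\ge f_X(x)/8$.
\end{lemma}
\begin{proof}
Draw $A$ and $G$ independently, each from a standard polynomial-size family in which the membership indicators are pairwise independent fair bits. Fix an outcome of $X$ with $t=\Phi(Xx)>0$, and consider its two highest bidders. With probability $1/2$ they can be named $i\in A$ and $i'\notin A$.

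Let $a$ be the fraction of the bid of $i$ that comes from goods in $G$. Let $a'$ be the fraction of the bid of $i'$ that comes from goods outside $G$. Then $\min(Y(x),Y'(x))\ge t\min(a,a')\ge t\,aa'$. The two bidders own disjoint sets of goods, so pairwise independence gives $\E_G[aa']=1/4$. Averaging over the outcomes of $X$ completes the proof.
\end{proof}

Put $\gamma=2^{-14}$. A \emph{profile} is the law of a random variable $R$ whose nonzero values are powers of two in $[\gamma,U]$, and whose tail probabilities $\Prob(R\ge2^k)$ are zero or powers of two in $[\gamma/(2U),1]$. A profile is a monotone sequence of length $O(\log U)$ over $O(\log U)$ values. So there are only $2^{O(\log U)}$ profiles, which is polynomially many.

\begin{lemma}\label{lem:profile}
For every random variable $Y\in[0,U]$ there is a profile $R$ such that, for every $Z\ge0$ independent of $Y$ and $R$,
\[
\E\min(R,Z)\le\E\min(Y,Z)\le4\,\E\min(R,Z)+2\gamma .
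\]
\end{lemma}
\begin{proof}
For $\gamma\le 2^k\le U$, define $\Prob(R\ge2^k)$ by rounding $\Prob(Y\ge2^k)$ down to the nearest allowed value. Then $Y$ stochastically dominates $R$, which gives the first inequality. For $\theta\in[\gamma,U]$ we have $\Prob(Y>\theta)\le2\,\Prob(R>\theta/2)+\gamma/U$. Multiply by $\Prob(Z>\theta)\le\Prob(Z>\theta/2)$ and integrate. The range $\theta<\gamma$ contributes at most $\gamma$.
\end{proof}

\subsection*{Responding to a Profile}

\begin{lemma}\label{lem:respond}
Let $R$ be a profile, drawn independently of $X$. In polynomial time we can list points of $\Delta$, one of which maximizes $\Gamma(x)=\E\min(Y(x),R)$ up to a factor $13$. The same holds for $Y'$.
\end{lemma}
\begin{proof}
Let $\phi(t)=\E\min(t,R)$. This function is concave and nondecreasing with $\phi(0)=0$, and hence subadditive. Also $\Gamma(x)=\E\,\phi(Y(x))$. Let $Z_{ij}=x_jX_{ij}$ if $i\in A$ and $j\in G$, and let $Z_{ij}=0$ otherwise. Put $Z_j=\sum_iZ_{ij}$, a sum with at most one nonzero term. Let $c=e/(e-1)$.

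\emph{Relying on one bidder.} For each bidder $i$ define
\[
a_i(x)=\E_R\min\Big(R,\ \sum_j\E_X\min(Z_{ij},R)\Big).
\]
This function is concave and is maximized by a linear program of polynomial size. Let $a^*$ be the largest of the $n$ maxima. Independent variables $u_j\in[0,1]$ satisfy
\[
\E\min\Big(1,\sum_ju_j\Big)\ge1-\prod_j(1-\E u_j)\ge\frac1c\min\Big(1,\sum_j\E u_j\Big).
\]
Applying this for each value of $R$ shows that $\Gamma(x)\ge a_i(x)/c$. We list the $n$ maximizers.

\emph{Relying on one realized good.} Let $b^*=\max_{x\in\Delta}\E\,\phi(\max_jZ_j)$. Consider pairs $(j,a)$, where $a\le1$ is a positive multiple of $1/(10m)$, and give such a pair cost $a$. For a set of pairs, let $x_j$ be the largest $a$ paired with $j$, or zero if there is none. Give the set the value $\E\,\phi(\max_jZ_j)$.

This set function is an expectation of maxima, so it is monotone and submodular. It can be evaluated exactly, since the $Z_j$ are independent. With budget $1.1$ its optimum is at least $b^*$. Sviridenko's algorithm \cite{Svi} maximizes a monotone submodular function under a knapsack constraint to within a factor $c$. Dividing its output by $1.1$ gives a point of $\Delta$ with $\Gamma\ge b^*/(1.1c)$, which we list.

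\emph{The upper bound.} Let $\lambda_x(\theta)=\sum_j\Prob(Z_j>\theta)$. Let $\tau$ be the supremum of the $\theta\ge0$ for which some $x\in\Delta$ has $\lambda_x(\theta)\ge1$, or zero if there is no such $\theta$. Since $\Prob(\max_jZ_j>\theta)\ge\min(1,\lambda_x(\theta))/c$, we have $\phi(\tau)\le cb^*$.

Fix $x\in\Delta$. By right continuity, $\lambda_x(\theta)\le1$ for all $\theta\ge\tau$. Suppose that $\lambda_x(\theta)\ge2k$ for some $\theta>0$ and some positive integer $k$. Then we can greedily form $k$ disjoint groups of goods, each contributing at least $1$ to $\lambda_x(\theta)$. On one group the coordinates of $x$ sum to at most $1/k$. Keeping that group and multiplying by $k$ shows that $\tau\ge k\theta$. Therefore $\lambda_x(\theta)\le2\tau/\theta+2$, and
\[
\sum_j\E\min(Z_j,\tau)^2=\int_0^\tau2\theta\lambda_x(\theta)\,d\theta\le6\tau^2 .
\]

Let $S_i=\sum_j\min(Z_{ij},\tau)$ and $\mu=\max_i\E S_i$. The variances of the $S_i$ sum to at most $6\tau^2$, so $\E\max_iS_i\le\mu+\sqrt6\,\tau$. Also $Y(x)\le\max_iS_i+\sum_jZ_j\ind{Z_j>\tau}$. By subadditivity and Jensen's inequality,
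\begin{equation}\label{eq:respond}
\Gamma(x)\le\phi(\mu)+\sqrt6\,\phi(\tau)+\sum_j\E\big[\phi(Z_j)\ind{Z_j>\tau}\big].
\end{equation}
The last term equals $\int_0^\infty\Prob(R>\theta)\,\lambda_x(\max(\theta,\tau))\,d\theta$. Since $\lambda_x(\max(\theta,\tau))\le c\,\Prob(\max_jZ_j>\theta)$, it is at most $cb^*$.

If $\mu\le\tau$, then $\phi(\mu)\le cb^*$. Otherwise, let $i$ attain $\mu$. The sum $\sum_j\E\min(Z_{ij},t)$ is at least $\mu$ when $t\ge\tau$, and at least $t\mu/\tau\ge t$ when $t<\tau$. So in this case $\phi(\mu)\le a_i(x)\le a^*$.

Thus \eqref{eq:respond} gives $\Gamma(x)\le\max(a^*,cb^*)+(1+\sqrt6)cb^*$. This is at most $1.1(2+\sqrt6)c^2<13$ times the value of the best listed point.
\end{proof}

The algorithm goes over all pairs $(A,G)$ of Lemma~\ref{lem:sides}. For each pair it lists the responses $x$ of the first side to all profiles, and the responses $x'$ of the second side to all profiles. It then lists all the averages $(x+x')/2$.

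Let $x^\circ$ be optimal for $X$, and choose $(A,G)$ with $P=\E\min(Y(x^\circ),Y'(x^\circ))\ge\OPT(X)/8$. Apply Lemma~\ref{lem:profile} to $Y'(x^\circ)$, and then Lemma~\ref{lem:respond}. They give a listed $x$ with
\[
\E\min(Y(x),Y'(x^\circ))\ge(P-2\gamma)/52 .
\]
Apply them again, now to $Y(x)$. They give a listed $x'$ with
\[
\E\min(Y(x),Y'(x'))\ge(P-106\gamma)/52^2 .
\]
Let $\ALG$ be the revenue of the best listed signal, before rounding. By \eqref{eq:combine}, $\OPT(X)\le16\cdot52^2\,\ALG+848\gamma$. Since $848\gamma\le0.06\,\OPT$, inequality \eqref{eq:three} gives
\[
(0.94-O(\eps))\OPT\le(16\cdot52^2+3)\,\ALG .
\]
For a small enough constant $\eps$, Lemmas~\ref{lem:mw} and~\ref{lem:est} now yield the following theorem. We have not tried to optimize the constant.

\begin{theorem}\label{thm:poly}
RMS with independent goods admits a $10^5$-approximation in polynomial time.
\end{theorem}

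\section{Hardness of Approximation}\label{sec:hard}

We construct an auction in which the near revenue rewards clusters of one particular size, and the far revenue rewards clusters that cut few edges of a given graph. Both can be collected only if the graph has small sets that do not expand.

View a weighted graph as a symmetric probability distribution on ordered pairs of vertices. Number the pairs in its support $e=1,2,\dots$, and let pair $e$ be $(u_e,v_e)$, with probability $w_e$. For a vertex set $S$, put
\[
\vol(S)=\sum_{e:\,u_e\in S}w_e,\qquad\stay(S)=\sum_{e:\,u_e,v_e\in S}w_e .
\]
We discard vertices of volume zero. The \emph{expansion} of $S$ is $1-\stay(S)/\vol(S)$.

The Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer \cite{RS} states that for every $\eta>0$ there is $\delta>0$ for which the following is NP-hard. Given a graph, decide whether some set of volume $\delta$ has expansion at most $\eta$, or all sets of volume $\delta$ have expansion at least $1-\eta$.

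We use a theorem of Raghavendra, Steurer and Tulsiani. Let $\mathcal G_\varrho(t)$ be the probability that two standard Gaussians with correlation $\varrho$ both lie in the upper tail of probability $t$.

\begin{theorem}[{\cite[Theorem 3.5]{RST}}]\label{thm:rst}
Assume SSEH. For every positive integer $q$ and all $\eps',\gamma>0$, it is NP-hard to distinguish the following two cases. In the first, there are $q$ disjoint sets, each of volume $1/q$ and expansion at most $\eps'+o(\eps')$. In the second, every set $S$ has $\stay(S)\le\mathcal G_{1-\eps'/2}(\vol(S))+\gamma$.
\end{theorem}

For fixed $\varrho<1$ we have $\mathcal G_\varrho(t)/t\to0$ as $t\to0$. Given $\eps>0$ and $c\ge1$, choose $\eps'$ small, then $q$ large, and then $\gamma$ small. It becomes NP-hard to distinguish these two cases.
\begin{description}
\item[Yes:] The vertices can be partitioned into $q$ sets $S$ with $\vol(S)=1/q$ and $\stay(S)\ge(1-\eps)\vol(S)$.
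\item[No:] Every set $S$ with $1/(cq)\le\vol(S)\le c/q$ has $\stay(S)\le\eps\vol(S)$.
\end{description}

\subsection*{The Reduction}
Let $g(t)=1-e^{-t}(1+t)$, the probability that a Poisson variable of mean $t$ is at least $2$. The ratio $g(t)/t$ tends to zero at $0$ and at $\infty$, and its maximum exceeds $1/4$. So we can choose positive rational constants $a\le4$, $\lambda$ and $c\ge 1$ such that $a\,g(t)/t$ has three properties. It is at most $1$ for all $t>0$. It is at least $1-\eps$ at $t=\lambda$. It is at most $\eps$ outside $[\lambda/c,c\lambda]$.

Let $q$ be chosen for $\eps$ and $c$ as above. Put $D=\lceil4\lambda q/\eps\rceil$ and $Q=1+1/\eps$.

The goods are the vertices and $p$ is uniform. We specify $\Psi=V/m$ directly. Each bidder is interested in a single good, and is \emph{active} independently of all others. An inactive bidder values everything at zero.
\begin{itemize}
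\item For each vertex $v$ there are $D$ \emph{core bidders} interested in $v$. Each is active with probability $\lambda q\vol(v)/D$, and then has value $a/(\lambda q)$.
\item For each pair $e$ there are two \emph{edge bidders}, one interested in $u_e$ and one in $v_e$. Each is active with probability $Q^{-e}$, and then has value $w_eQ^{2e}$.
\end{itemize}
The edge bidders follow the construction of Mehta et al.\ \cite{MNPR}. All numbers have polynomially many bits. Some edge bidder is active with probability at most $2\sum_{e\ge1}Q^{-e}=2\eps$.

Let $\core(S)$ be the revenue of the signal $\one_S$ when only the core bidders are present. It equals $a/(\lambda q)$ times the probability that at least two core bidders of $S$ are active.

By Le Cam's theorem \cite{LeCam}, a sum of independent indicators with means $\pi_i$ is within total variation distance $\sum_i\pi_i^2$ of the Poisson variable with the same mean. Here that mean is $t=\lambda q\vol(S)$, and $\sum_i\pi_i^2\le t\lambda q/D$. Hence, for nonempty $S$,
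\begin{equation}\label{eq:core}
\core(S)=\big(a\,g(t)/t\pm\eps\big)\vol(S).
\end{equation}

\subsection*{The Yes Case}
Announce the part $S$ of the partition that contains the good. The outcomes with no active edge bidder contribute at least $(1-2\eps)\core(S)$ to $f_\Psi(\one_S)$. For each pair $e$ inside $S$, the outcomes in which exactly its two edge bidders are active, among all edge bidders, contribute at least $(1-2\eps)Q^{-2e}w_eQ^{2e}$. These events are disjoint. By \eqref{eq:core},
\[
f_\Psi(\one_S)\ge(1-2\eps)\big(\core(S)+\stay(S)\big)\ge(1-2\eps)(2-3\eps)\vol(S).
\]
Summing over the parts gives $\Rev^*\ge2-7\eps$.

\subsection*{The No Case}
Fix any signal $x\ge0$. Put $|x|=\sum_v\vol(v)x_v$ and $S_\theta=\{v:x_v>\theta\}$, so that $|x|=\int_0^\infty\vol(S_\theta)\,d\theta$.

The second highest bid is at most the second highest core bid, plus the sum of the smaller bid over all pairs of bidders that include an edge bidder. We bound the expectations of these terms in turn.
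\begin{itemize}
\item The second highest core bid has expectation $\int_0^\infty\core(S_\theta)\,d\theta$.
\item The two bidders of pair $e$ contribute $w_e\min(x_{u_e},x_{v_e})$. The total is $\int_0^\infty\stay(S_\theta)\,d\theta$.
\item A bidder of pair $e$ interested in $u$, together with a bidder of a pair $e'>e$, contributes at most $Q^{e-e'}w_ex_u$. The total is at most $2\eps\sum_ew_e(x_{u_e}+x_{v_e})=4\eps|x|$.
\item A core bidder and an edge bidder contribute at most the expected bid of the former times the probability that the latter is active. The expected core bids sum to $a|x|$, so the total is at most $8\eps|x|$.
\end{itemize}

If $1/(cq)\le\vol(S)\le c/q$, then $\core(S)\le(1+\eps)\vol(S)$ and $\stay(S)\le\eps\vol(S)$. Otherwise $\core(S)\le2\eps\vol(S)$ and $\stay(S)\le\vol(S)$. In both cases $\core(S)+\stay(S)\le(1+2\eps)\vol(S)$. Therefore $f_\Psi(x)\le(1+14\eps)|x|$. The signals of a scheme sum to $\one$, and $|\one|=1$, so $\Rev^*\le1+14\eps$.

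In these instances the bids are independent two-valued variables, so the revenue of any given scheme can be computed exactly in polynomial time. An algorithm that outputs a good scheme thus distinguishes the two cases. Rescaling $\eps$ gives our lower bound.

\begin{theorem}\label{thm:hard}
Assume SSEH. For every $\eps>0$, it is NP-hard to approximate RMS within a factor $2-\eps$. This holds even when the entries are independent, the good is uniform, and each bidder is interested in a single good. Hence the factor in Theorem~\ref{thm:quasi}(a) is optimal, unless SSEH fails or NP has randomized quasi-polynomial time algorithms.
\end{theorem}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:mw}]
We maintain prices $y\in\R^m_{>0}$, starting from $y=\one$. In each round, let $W$ have columns $\Psi_j/y_j$. Every signal $x$ satisfies $f_\Psi(x)\le\OPT(W)\langle y,x\rangle$. Summing over the signals of an optimal scheme gives $\Rev^*\le\OPT(W)\|y\|_1$.

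In round $t$, let $z$ be the grid point returned for $W$. Let $x^t$ be the multiple of $(z_j/y_j)_j$ whose largest coordinate is $1$. By homogeneity,
\[
f_\Psi(x^t)\ge\frac{\Rev^*}{\alpha}\,r_t,\qquad\text{where } r_t=\frac{\langle y,x^t\rangle}{\|y\|_1}.
\]
Then multiply each $y_j$ by $1+\eps x^t_j$. Stop as soon as $D=\max_j\sum_tx^t_j$ reaches $\eps^{-2}\ln m$. Each round adds $1$ to some coordinate of $\sum_tx^t$, so there are $O(m\eps^{-2}\log m)$ rounds. Because $z$ is a grid point, each round adds only $O(\log(m/\eps))$ bits to a common denominator of the prices.

Round $t$ multiplies $\|y\|_1$ by $1+\eps r_t$. Also $1+\eps u\ge(1+\eps)^u$ for $u\in[0,1]$. So at the end
\[
(1+\eps)^D\le\|y\|_1\le m\exp\Big(\eps\sum_tr_t\Big),
\]
which gives $\sum_tr_t\ge(1-2\eps)D$. The signals $x^t/D$, together with $\one-\sum_tx^t/D$, form a scheme. Its revenue is at least $(1-2\eps)\Rev^*/\alpha$. The failure probability of each call can be made small enough for a union bound by repeating the call and selecting with Lemma~\ref{lem:est}.
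\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
The event $M\ge t$ says that at least two rows contain an entry of value at least $t$. Read the blocks one at a time, and record whether such an entry has been seen in no row, in exactly one row (and which), or in at least two rows. This is a dynamic program with $n+2$ states. It computes $\Prob(M\ge t)$, and it lets us sample $W$ conditioned on $M\ge t$. Restricted to one column, it gives the law of $\Phi(W_j)$. Recording the top entry seen so far gives the law of the top entry of a column.

Let $0=t_0<t_1<\cdots$ consist of zero and the possible values of the entries. Choose $k\ge1$ with probability $(t_k-t_{k-1})\Prob(M\ge t_k)/m$. These probabilities sum to $\E M/m=1$. Then sample $W$ conditioned on $M\ge t_k$. The resulting law has density $M/m$ with respect to the law of $W$.

Since $h$ vanishes when $M=0$, the value $m\,h(W,x)/M$ of such a sample is an unbiased estimate of $\E\, h(W,x)$. It lies in $[0,n^2m]$. The grid has at most $(m/\eps)^m$ points. By Hoeffding's inequality and a union bound, the average of $\poly(n,m,1/\eps)$ samples is within $\eps$ of the expectation at all of them.
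\end{proof}

\end{document}
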